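\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cross}{\mathsf C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\asym}{as}
\DeclareMathOperator{\dist}{dist}

\title[Entropy selects linear codes]{Entropy selects linear codes: \\ the maximal hard-core model at low activity in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the maximal hard-core model on $\Z^d$, a maximal independent set receives weight $\lambda$ for each occupied site. The sparsest configurations are the perfect codes, or tilings of $\Z^d$ by unit crosses. On $\Z^2$ there are ten of them, and Wang, Barg and Kashyap deduced phase coexistence at low activity from Pirogov--Sinai theory. That argument needs finitely many ground states. Unless $2d+1$ is prime, $\Z^d$ has uncountably many perfect codes, and no classification of them is known.

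We prove phase coexistence at low activity for every sufficiently large $d\not\equiv1\pmod 3$. We also show that fluctuations remove the degeneracy in favor of linear codes: as $\lambda\to0$, every translation-invariant Gibbs measure concentrates on translates of lattice tilings. The first term of the low-activity expansion that distinguishes between perfect codes counts parallelograms of codewords, and we prove that this count is a local test of linearity.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

A maximal independent set (MIS) in $\Z^d$ is a configuration $\omega\in\{0,1\}^{\Z^d}$ in which a site is occupied exactly when its $2d$ neighbors are all vacant. Each bit can be read off from the adjacent bits, so MISs form a recoverable system in the sense of \cite{EB}. Wang, Barg and Kashyap \cite{WBK} turned this system into the \emph{maximal hard-core model}. A probability measure on MISs is a Gibbs measure with activity $\lambda>0$ if, given the configuration outside any finite set $\Lambda$, each MIS that extends it has conditional probability proportional to $\lambda^{|\omega\cap\Lambda|}$.

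The most distinctive result of \cite{WBK} is that on $\Z^2$ this model orders at \emph{low} activity, where the ordinary hard-core model has a unique Gibbs measure. We study the same regime in high dimensions.

\subsection{Ground states at low activity}
Let $\cross=\{0,\pm e_1,\dots,\pm e_d\}$ be the unit cross and put $n=2d+1$. The crosses centered at the occupied sites of an MIS cover the lattice, so its density is at least $1/n$. If these crosses are disjoint, the MIS is called a \emph{perfect code} \cite{GW} and its sites are called \emph{codewords}. A perfect code is \emph{linear} if it is a subgroup of $\Z^d$; one example is $\{x:\sum_i ix_i\equiv0 \bmod n\}$. A linear perfect code contains $n\Z^d$, so there are finitely many of them.

The argument of \cite{WBK} lists the ten perfect codes in $\Z^2$, verifies the Peierls condition, and applies Pirogov--Sinai theory. The triangular lattice was studied in \cite{BKW,MSS1}, and Barg, He and Wang \cite{BHW} developed a framework for general periodic graphs. It assumes that there are finitely many optimal configurations. On $\Z^d$ this is true when $n$ is prime \cite{Sz} and false in every other dimension \cite{HA}, as the following standard construction shows.

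\begin{example}
Let $n=n_1n_2$ with $n_1,n_2>1$. Choose a bijection $(\alpha,\beta):\cross\to\Z_{n_1}\times\Z_{n_2}$ that commutes with negation. Let $\gamma(t)=\pm1$ if $\alpha(t)=\pm1$ and $\gamma(t)=0$ otherwise, and extend $\alpha,\beta,\gamma$ linearly to $\Z^d$. For an arbitrary function $g:\Z\to\Z_{n_2}$, the set
\[
\{x:\ \alpha(x)=0,\ \beta(x)=g(\gamma(x))\}
\]
is a perfect code. Indeed, every cross has $n_2$ sites with $\alpha=0$, and on these sites $\gamma$ is constant while $\beta$ takes each value once. Thus the hyperplanes $\{\gamma=\mathrm{const}\}$ slide independently at no cost. \hfill$\triangleleft$
\end{example}

When there are infinitely many ground states, low-energy excitations may favor a few of them. Bricmont and Slawny \cite{BS} developed a theory of such dominant ground states; see \cite{MSS2} for sphere packings in $\Z^3$. Hadas and Peled \cite{HP} treated sliding $2\times2$ squares by reflection positivity. In those examples the ground states are described explicitly. Perfect codes in $\Z^d$ have no known classification, so we have to find the dominant ones without one.

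\subsection{Overview of the paper and summary of results}
Our main result covers two thirds of all large dimensions. The dimensions with $2d+1$ prime have density zero.

\begin{theorem}\label{thm:main}
There is $d_0$ such that the following holds for every $d\ge d_0$ with $d\not\equiv1\pmod3$. Let $V\subset\Z^d$ be finite, let $\epsilon>0$, and let $\lambda$ be sufficiently small in terms of $d$, $V$ and $\epsilon$.
\begin{enumerate}
\item[(a)] There are a linear perfect code $\cL$ and an $\cL$-invariant Gibbs measure $\mu$ such that
\[
\mu(\omega\text{ agrees with }\cL\text{ on }x+V)\ge1-\epsilon\qquad\text{for all }x\in\Z^d.
\]
\item[(b)] Under every translation-invariant Gibbs measure, $\omega$ agrees on $V$ with a translate of a linear perfect code with probability at least $1-\epsilon$.
\end{enumerate}
\end{theorem}

Take $V=\cross$ and $\epsilon<1/2$ in (a), and translate $\mu$. This gives $n$ disjoint events, each of probability greater than $1/2$ under some Gibbs measure. Hence there are at least $2d+1$ extremal Gibbs measures. Part (b) says that nonlinear perfect codes, although they have the same density as linear ones, do not appear in the limit $\lambda\to0$.

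In Section~\ref{sec:exc} we expand the free energy around an arbitrary perfect code. Excitations of at most three codewords contribute the same amount for all codes. The first difference appears at order $\lambda^{8d-20}$ and comes from $4$-cycles of codewords. Section~\ref{sec:dom}, the main part of the proof, shows that this term is maximized only by linear codes, and that every departure from linearity has a local cost. Section~\ref{sec:coex} derives a Peierls condition on a scale that depends on $\lambda$ and proves the theorem. Two technical lemmas are proved in the appendices.

The two-scale scheme of Section~\ref{sec:coex} follows the ideas of \cite{BS}. The use of Laurent polynomials for tilings comes from \cite{Sz,KS}. The reconstruction of a group in Appendix~\ref{app:group} is modeled on the self-correction arguments of \cite{BLR,EKKRV}.

\section{Preliminaries}\label{sec:prelim}

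Throughout, $d$ is large and $d\not\equiv1\pmod3$, so that $n$ is prime to $6$. Distances are in the $\ell_1$ metric, and sets are identified with their indicator functions. Outside Section~\ref{sec:coex}, the constant $C$ and the constants in $O(\cdot)$ that involve $d$ are absolute.

Under convolution, the finitely supported integer functions on $\Z^d$ form a ring of Laurent polynomials. It has no zero divisors, so
\begin{equation}\label{eq:inj}
u\text{ finitely supported and }\cross*u=0\quad\Longrightarrow\quad u=0.
\end{equation}
The \emph{excess} of an MIS $\omega$ is the function $\xi_\omega=\cross*\omega-1\ge0$, and a \emph{defect} is a site where it is positive. If two MISs differ at finitely many sites, then $\sum(\xi_\omega-\xi_{\omega'})=n\sum(\omega-\omega')$.

We need a local form of the dilation lemma of Tijdeman and Szegedy \cite{Ti,Sz}. Write $\cross_p=\{pt:t\in\cross\}$.

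\begin{lemma}\label{lem:dil}
Let $p$ be a prime not dividing $n$. If an MIS $\omega$ has no defect within distance $p+1$ of $x$, then $(\cross_p*\omega)(x)=1$.
\end{lemma}
\begin{proof}
Modulo $p$ we have $\cross_p\equiv\cross^{*p}$. Hence $\cross_p*\omega\equiv n^{p-1}\equiv1$ on $x+\cross$. These $n$ values are therefore positive, and their sum is $(\cross_p*\cross*\omega)(x)=n$.
\end{proof}

Until the end of Section~\ref{sec:dom}, $A$ denotes a perfect code. The arguments about individual codewords and finite sets of codewords are local. They apply equally to any MIS at sites whose distance from the defects exceeds $50$.

We call the elements of $\cross$ \emph{symbols}. A \emph{block} at a codeword $c$ is a multiset $\{s,t,r\}$ of symbols with $c+s+t+r\in A$. Since every cross contains exactly one codeword, each pair of symbols, repeated or not, lies in exactly one block. The blocks that contain $0$ are $\{s,-s,0\}$. A \emph{triple} is a block with three distinct nonzero symbols, and $H_c$ is the set of triples at $c$. We identify a block with the sum of its symbols. Note that $a\in H_c$ implies $-a\in H_{c+a}$.

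\begin{lemma}\label{lem:blocks}
At every codeword, each symbol $s\ne0$ lies in no block $\{s,s,s\}$, in exactly one block of the form $\{s,s,t\}$, in exactly one block of the form $\{t,t,s\}$, and in exactly $d-2$ triples.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:dil} with $p=3$ at the site $c$ excludes $\{s,s,s\}$. With $p=2$ at the site $c+s$, it gives exactly one block $\{t,t,s\}$. Together with the blocks through $\{s,s\}$ and $\{s,0\}$, this accounts for five partners of $s$. The remaining $n-5$ symbols are paired off by the triples through $s$.
\end{proof}

\section{Excitations of a perfect code}\label{sec:exc}

The \emph{leaves} of a codeword $c$ are the sites $c+s$ with $s\in\cross\setminus\{0\}$. Two codewords are \emph{neighbors} if they are at distance $3$, which happens exactly when lattice edges join their crosses. Neighbors have opposite parity, so the neighbor graph is bipartite. For a triple $a\in H_c$, the edges between the crosses of $c$ and $c+a$ form a \emph{hexagon}. Its pairs of opposite vertices are $\{c+s,\,c+a-s\}$, $s\in a$. For a block $\{s,s,t\}$, they form the path $c+t,\ c+s+t,\ c+s,\ c+2s$.

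Let $X\subset A$ be finite. A \emph{replacement} of $X$ is an MIS $Y$ of the subgraph induced on $X+\cross$, with $Y\cap X=\emptyset$. The MISs that differ from $A$ at finitely many sites are exactly the sets $(A\setminus X)\cup Y$. The \emph{energy} of the replacement is
\begin{equation}\label{eq:energy}
|Y|-|X|=(2d-1)|X|-\#\{\text{vacant leaves of }X\}.
\end{equation}
Every vacant leaf has an occupied neighbor in one of the hexagons or paths. A path accounts for at most two vacant leaves. A hexagon accounts for at most four, with equality only if its occupied vertices are one opposite pair.

For large $X$ this count gives nothing, and sliding shows that the energy need not be proportional to $|X|$. The next lemma, proved in Appendix~\ref{app:energy}, is all that we need.

\begin{lemma}\label{lem:energy}
If $|X|\ge5$, then every replacement of $X$ has energy greater than $8d$.
\end{lemma}

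Let $z(X)$ be the sum of $\lambda^{|Y|-|X|}$ over all replacements of $X$. Define the power series
\[
\Xi(X)=\sum_{X'\subseteq X}z(X'),\qquad \phi(X)=\sum_{X'\subseteq X}(-1)^{|X\setminus X'|}\log\Xi(X').
\]
A \emph{quadrilateral} is a $4$-cycle of neighbors whose four edges are triples. Its \emph{weight} $N(X)$ is the number of ways to choose an opposite pair in each of its hexagons so that every leaf lying in two hexagons is chosen in both. Put $N(X)=0$ for all other sets, and let
\[
E_0=4(2d-1)-16.
\]

\begin{proposition}\label{prop:expansion}
\begin{enumerate}
\item[(a)] The series $P(\lambda)=\sum_{X\ni c,\,|X|\le3}\phi(X)/|X|$ depends neither on $A$ nor on $c\in A$.
\item[(b)] If $|X|\ge4$, then $\phi(X)=N(X)\lambda^{E_0}+(\text{terms of higher order})$.
\end{enumerate}
\end{proposition}
\begin{proof}
The function $z$ factors over the connected components of the neighbor graph. By the Mayer expansion \cite[Ch.~5]{FV}, $\phi(X)$ vanishes unless $X$ is connected. In that case it is a linear combination of products $z(X_1)\cdots z(X_k)$, where the $X_i$ are connected and have union $X$. The only term with $k=1$ is $z(X)$.

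(a) The series $\phi(X)$ depends only on the graph induced on $X+\cross$. A connected set with at most three elements is a path. Its graph is determined by the kinds of its blocks and by the roles of the symbol, if any, that the two blocks share at the middle codeword. By Lemma~\ref{lem:blocks}, the number of paths of each kind through $c$ depends only on $d$.

(b) A connected set with $t\le4$ elements has at most $t$ edges, so its replacements have energy at least $t(2d-5)$. By this and Lemma~\ref{lem:energy}, every product with $\sum|X_i|\ge5$ has order greater than $E_0$. If $|X|=\sum|X_i|=4$, then by \eqref{eq:energy} the order is at least $E_0$. Equality requires that $k=1$, that $X$ be a quadrilateral, and that each hexagon account for four vacant leaves with no leaf counted twice. This is the condition that defines $N(X)$.
\end{proof}

\section{Dominant ground states}\label{sec:dom}

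\subsection{The score of a codeword}
A pair of distinct triples $a,b\in H_c$ has \emph{type} $(i,j)$, where $i=|a\cap b|\le1$ and $j=|a\cap(-b)|$. The two triples have $i+j$ coordinate directions in common. The pair is \emph{closed} if $c+a+b\in A$, and \emph{open} otherwise. A pair $\{u,x,y\},\{u,v,w\}$ of type $(1,0)$ is a \emph{flip} if $c+x+y+v+w\in A$. A triple $a\in H_c$ is \emph{asymmetric} if $-a\notin H_c$, and $\asym(c)$ is the number of such triples. In a linear code there are no open pairs, flips or asymmetric triples.

A corner of a quadrilateral is \emph{sharp} if the two triples there share a symbol. Divide the weight of each quadrilateral equally among its sharp corners, or among all four corners if none is sharp. The \emph{score} $\sigma(c)$ is the total received by $c$. It is constant on a linear code; let $\sigma^*$ be its largest value over all linear codes. Define
\[
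S(H_c)=\tfrac{81}{4}\,\#\{\text{pairs of type }(0,0)\}+\tfrac12\,\#\{\text{pairs of type }(1,0)\},
\]
and call $\Delta(c)=S(H_c)-\sigma(c)$ the \emph{loss} at $c$.

\begin{lemma}\label{lem:loss}
The number $4\Delta(c)$ is an integer, and it is at least the number of open pairs of type $(0,0)$ plus the number of flips at $c$. In a linear code, $\Delta\equiv0$.
\end{lemma}
\begin{proof}
Consider a quadrilateral $c,\ c+a,\ c+a+a',\ c+b$. A corner is sharp exactly when its two adjacent corners are at distance $4$, and otherwise they are at distance $6$. Hence opposite corners are sharp together.

Suppose no corner is sharp. Then the weight is $3^4=81$. The six symbols of $a$ and $a'$ do not cancel, and $b$ consists of three of them that are not in $a$. So $a'=b$, and $(a,b)$ is a closed pair of type $(0,0)$. Conversely, each such pair gives one such quadrilateral.

Suppose the corner $c$ is sharp, with $a=\{u,x,y\}$ and $b=\{u,v,w\}$. Every hexagon then contains a shared leaf, so the weight is at most $1$. The triple $a'$ contains two of the four steps of $b-a=v+w-x-y$. The leaf $c+u$ must be chosen, so the leaves $c+a-x$ and $c+a-y$ cannot be shared if the weight is positive. Thus $a'$ contains neither $-x$ nor $-y$. It follows that $(a,b)$ has type $(1,0)$ and that $a'$ is the block through $\{v,w\}$ at $c+a$.

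Therefore only a pair of type $(1,0)$ can receive weight at a sharp corner. It does so from at most one quadrilateral, and it receives $0$, $1/4$ or $1/2$. For a flip we have $a'=\{-u,v,w\}$. Then all corners are sharp, and the pair receives at most $1/4$. In a linear code $a'=b$, exactly two corners are sharp, and the pair receives $1/2$.
\end{proof}

The quantity $S(H_c)$ is not constant, and we cannot assume that linear codes maximize it. We will show that whatever a nonlinear code gains in $S$, it gives back in losses nearby.

\begin{lemma}\label{lem:S}
\begin{enumerate}
\item[(a)] If $H^*$ is the set of triples of a linear code, then $S(H_c)\le\sigma^*+C|H_c\setminus H^*|$.
\item[(b)] $S(H_c)\le\sigma^*+C(\asym(c)+d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $S=\sum\psi(i,j)$, where the sum is over pairs of triples. Subtract from $\psi$ the affine function that agrees with it at $(0,0)$, $(1,0)$ and $(0,1)$. By Lemma~\ref{lem:blocks}, the sums of $1$, $i$ and $j$ over all pairs depend only on $d$. So, up to an additive constant, $S$ is a sum of bounded terms over the pairs with $i+j\ge2$. Each triple lies in at most nine such pairs. Since $|H_c|=|H^*|$, this gives (a).

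Suppose that $-a\in H_c$, and that no block with a repeated symbol uses two coordinate directions of $a$. Then the partners of $a$ with $i+j\ge2$ are $-a$ and six triples of type $(1,1)$, so the contribution of $a$ is a fixed number. All but $\asym(c)+O(d)$ triples satisfy this condition. Comparison with a linear code gives (b).
\end{proof}

\subsection{Open pairs}
A pair $(a,b)$ at $c$ is closed exactly when $a\in H_{c+b}$. Hence, if a triple is present at the start of a path of neighbors and absent at its end, it forms an open pair with one of the steps. We use the following paths to go around a given step.

\begin{lemma}\label{lem:detour}
Let $b\in H_c$ and $v\in b$, and let $J$ be a set of at most three coordinate directions not used by $b$. For all but $C$ of the triples $b'=\{v,p,q\}\in H_c$, there is a path from $c+b$ to $c+b'$ consisting of two triples
\[
m_1=\{-u,p,r\},\qquad m_2=\{-w,q,-r\},
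\]
where $b=\{u,v,w\}$ and the directions of $p,q,r$ are neither in $J$ nor used by $b$. Either step, together with its endpoints and $v$, determines $(c,b,b')$ up to $C$ choices.
\end{lemma}
\begin{proof}
Write $b=\{u,v,w\}$, and let $\{-u,p,r\}$ and $\{-w,p,r'\}$ be blocks at $c+b$. The maps $p\mapsto r$ and $p\mapsto r'$ are injective and have one fixed point each. So, for all but $C$ choices of $b'$, these blocks are triples and $p,q,r,r'$ avoid the forbidden directions. The pair $\{p,-q\}$ lies in only one block. After exchanging $u$ and $w$ if necessary, we may therefore assume that $r\ne-q$. The difference between the codewords $c+b'$ and $c+b+m_1$ is $q-w-r$. It cannot have length $1$, so $r\ne q$ and $m_2$ is a triple.

Given $m_1$ and $v$, we recover $-b$ as the triple through $\{-v,-u\}$ at $c+b$. This gives $c$, and then $b'$ as the triple through $\{v,p\}$. The argument for $m_2$ is the same, starting from $c+b'$.
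\end{proof}

We call the path $c,\ c+b',\ c+b+m_1,\ c+b$ a \emph{detour} of $b$. Each of its three steps uses exactly one direction of $b$. Let $f(c)$ and $f'(c)$ count the open pairs at $c$ with $i+j\le1$ and with $i+j\ge2$, respectively, and put
\[
F(c)=f(c)+d\,f'(c)+d\,\asym(c).
\]
For $U\subset A$, let $U^+$ be the set of codewords within distance $30$ of $U$.

\begin{lemma}\label{lem:charge}
For every finite $U\subset A$, we have $\sum_{c\in U}F(c)\le C\sum_{c\in U^+}\Delta(c)$.
\end{lemma}
\begin{proof}
We charge each object counted by $F$ to nearby objects that are already controlled. Open pairs of type $(0,0)$ and flips are controlled by Lemma~\ref{lem:loss}.

(1) \emph{Open pairs of type $(1,0)$.} Let $a=\{u,x,y\}$ and $b=\{u,v,w\}$. Let $u'$ be the symbol for which $c+u+v+w+x+y+u'\in A$. This definition is symmetric in $a$ and $b$. We have $u'\ne u$ because the pair is open. Also $u'\notin\{0,-v,-w,-x,-y\}$, because distinct codewords are at distance at least $3$. Three cases remain.

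If $u'=-u$, the pair is a flip.

If $u'$ uses a new direction, then $\{u',x,y\}$ and $-b$ form a pair of type $(0,0)$ at $c+b$. It is open, because the block through $\{x,y\}$ at $c$ is $a$. It determines $(c,a,b)$ up to $C$ choices.

Otherwise we may assume by symmetry that $u'=v$, so that $a'=\{v,x,y\}\in H_{c+b}$. Take one detour of $b$ through $v$ that avoids the directions of $x$ and $y$. Then $(a,b')$, $(a',m_1)$ and $(a',m_2)$ have type $(0,0)$. If all three pairs were closed, $H_{c+b'}$ would contain both $a$ and $a'$, which is impossible. So one of them is open. It determines $(c,a,b)$ up to $C$ choices. For the last two pairs this follows from Lemma~\ref{lem:detour}. For the first, note that $b$ is the triple through a symbol of $a$ and a symbol of $b'$.

(2) \emph{Asymmetric triples.} Let $a\in H_c$ be asymmetric. Then $-a$ is present at $c+a$ and absent at $c$. Follow a detour of $a$ backward. Each step shares one symbol with $-a$, so we find an open pair of type $(1,0)$. There are at least $d/2$ detours, and by Lemma~\ref{lem:detour} each open pair arises at most $C$ times. This controls $d\asym$.

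(3) \emph{Open pairs of type $(0,1)$.} Let $(a,b)$ be such a pair. Then either $a$ is asymmetric at $c$, or $(-a,b)$ is an open pair of type $(1,0)$ at $c$, or $-a$ is asymmetric at $c+b$. Each asymmetric triple is charged $O(d)$ times, which (2) allows.

(4) \emph{Open pairs with $i+j\ge2$.} Let $(a,b)$ be such a pair. Choose $v\in b$ in a direction used by $a$. There are at least $d/2$ detours of $b$ through $v$ that avoid the direction of $a$, if any, not used by $b$. Along each of them, $a$ forms an open pair with $i+j\le1$. Given $c$ and $a$, there are at most nine choices of $b$. By this and Lemma~\ref{lem:detour}, each open pair arises at most $C$ times. This controls $df'$.

Each of the at most four successive charges moves the base codeword by at most $6$.
\end{proof}

\subsection{Linear codes maximize the score}
The next lemma is proved in Appendix~\ref{app:group}.

\begin{lemma}\label{lem:group}
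If $F(c)\le d^{3/2}$, then there is a linear perfect code whose set of triples $H^*$ satisfies $|H_c\setminus H^*|\le CF(c)/d$.
\end{lemma}

\begin{theorem}\label{thm:dominant}
\begin{enumerate}
\item[(a)] For every finite $U\subset A$,
\[
\sum_{c\in U}(\sigma(c)-\sigma^*)\le-\sum_{c\in U}\Delta(c)+\frac12\sum_{c\in U^+}\Delta(c).
\]
\item[(b)] If $\Delta\equiv0$, then $A$ is a translate of a linear code.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) If $F(c)\le d^{3/2}$, apply Lemmas~\ref{lem:group} and~\ref{lem:S}(a). Otherwise apply Lemma~\ref{lem:S}(b). In both cases $S(H_c)\le\sigma^*+CF(c)/\sqrt d$. Sum over $U$ and use Lemma~\ref{lem:charge}.

(b) By Lemma~\ref{lem:charge}, $F\equiv0$. Fix $c\in A$. By Lemma~\ref{lem:group}, $H_c$ is the set of triples of a linear code $\cL$. All pairs are closed and all triples are symmetric, so $H_{c+b}=H_c$ for every $b\in H_c$. Hence $A$ contains $c+\cL'$, where $\cL'$ is the group generated by $H_c$.

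The blocks of $\cL$ generate $\cL$, since they reduce any sum of symbols to a single symbol. Consider a block $\{x,x,t\}$ of $\cL$. For all but $C$ symbols $p$, the code $\cL$ has triples
\[
a=\{x,p,-p''\},\qquad a'=\{t,p',p''\},\qquad b=\{-x,p,p'\},
\]
where $p'$ and $p''$ are the symbols congruent to $x-p$ and $x+p$ modulo $\cL$. Since $a+a'-b=2x+t$, we get $\cL'=\cL$. Thus $A\supseteq c+\cL$, and equality holds because both sets are perfect codes.
\end{proof}

\section{Phase coexistence at low activity}\label{sec:coex}

In this section $d$ is fixed and $\lambda$ is small. The positive constants $C$ and $\kappa$ depend on $d$ but not on $\lambda$. Let $\cQ$ be the finite set of translates of linear perfect codes.

\subsection{Removing small defects}

\begin{lemma}\label{lem:finite}
An MIS $\omega$ with finitely many defects differs from a perfect code at finitely many sites.
\end{lemma}
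\begin{proof}
By Lemma~\ref{lem:dil}, $\xi_p=\cross_p*\omega-1$ is finitely supported for every prime $p\nmid n$. Moreover, $\cross*\xi_p=\cross_p*\xi_\omega$.

As a Laurent polynomial, $\cross=z_1+z_1^{-1}+G(z_2,\dots,z_d)$. It is irreducible: a factorization would give $G=-m-m^{-1}$ for a unit $m$, whereas $G$ has more than two terms. It does not divide $\cross_2$, because $\cross$ has real zeros and $\cross_2$ has none. By unique factorization, $\xi_\omega=\cross*u$ for a finitely supported integer function $u$.

Put $g=\omega-u$. Then $\cross*g=1$, and \eqref{eq:inj} applied to $\cross_p*g-1$ gives $\cross_p*g=1$. It remains to show that $g$ takes only the values $0$ and $1$. Fix $x$, and take $p$ so large that this holds on $x+p\Z^d$ except possibly at $x$. The identity $\cross_p*g=1$ gives $g(x)\le1$.

Suppose that $g(x)<0$. Then $g(y)=1$ for some $y\in x+\cross_p$. The set $y+\cross_p$ contains $x$ and $y$, so it contains a third point $y'$ with $g(y')=1$. But $y'+\cross_p$ contains $y$ and $y'$ and does not contain $x$, so the sum of $g$ over it is at least $2$. This is a contradiction.
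\end{proof}

Fix $K=2d(E_0+1)+2$. A \emph{cluster} is a maximal set of defects that is connected by steps of length at most $R$. It is \emph{small} if its total excess is at most $nK$.

\begin{lemma}\label{lem:remove}
There are constants $r\ge1$ and $R=10r$ with the following property. For every small cluster $D$ of an MIS $\omega$, there is a unique function $u$, supported within distance $r$ of $D$, such that $\omega-u$ is an MIS and $\cross*u=\xi_\omega1_D$.
\end{lemma}
\begin{proof}
Uniqueness follows from \eqref{eq:inj}. If existence fails for every $r$, take a sequence of counterexamples with $r\to\infty$. Each cluster in the sequence has at most $nK$ defects. Along a subsequence, these split into groups of bounded diameter whose mutual distances tend to infinity. We may also assume that the configuration seen from each group converges. Each limit has finitely many defects, so by Lemma~\ref{lem:finite} it can be corrected by a fixed finite modification. Far enough along the sequence, these modifications together give the required $u$, a contradiction.
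\end{proof}

Removing all small clusters from $\omega$ gives an MIS $\eta$ without small clusters, which we call the \emph{skeleton} of $\omega$. The MISs with a given skeleton $\eta$ correspond to families of \emph{small excitations} $u$ as in Lemma~\ref{lem:remove}. The only constraint is that their defect sets be at distance greater than $R$ from each other and from the defects of $\eta$.

A small excitation has bounded diameter and removes at least one occupied site of $\eta$. Its weight is $\lambda^m$ with $1\le m=\sum u\le K$. There are at most $C$ small excitations through each site. Thus they form a dilute polymer gas, whose log-partition function has a convergent cluster expansion \cite{KP}, \cite[Ch.~5]{FV}. The terms of order at least $m$ that remove a given occupied site have total absolute value at most $(C\lambda)^m$. Each term of order $m$ depends on $\eta$ in a connected set of at most $Cm$ sites.

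\subsection{The effective Hamiltonian}
Partition $\Z^d$ into cubic \emph{cells} of side $\ell$, where $\ell$ is the least multiple of $n$ that exceeds $\lambda^{-E_0-1}$. Two cells are adjacent if their closures meet. Call a term of the expansion \emph{short} if its order is at most $\kappa\ell$. We choose $\kappa$ so that a short term depends on a set of diameter at most $\ell/2$.

Far from the defects, the gas of small excitations contains every modification of energy at most $K$. So, through order $E_0$, the terms that remove exactly the set $X$ add up to $\phi(X)$. Divide each short term equally among the sites that it removes, except that the leading term $N(X)\lambda^{E_0}$ of a quadrilateral is divided as in the definition of the score. Let $h_c(\eta)$ be the total received by $c\in\eta$.

By Proposition~\ref{prop:expansion} and the bounds above, the following hold for a sufficiently large constant $R_1\ge10dn$.
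\begin{enumerate}
\item[(H1)] The function $h_c$ is translation covariant, has range at most $\ell/2$, and satisfies $|h_c|\le C\lambda$. In particular, it has a constant value $h(q)$ on each $q\in\cQ$.
\item[(H2)] If $c$ has no defect within distance $R_1$, then $h_c=P(\lambda)+\lambda^{E_0}\sigma(c)+O(\lambda^{E_0+1})$.
\item[(H3)] If $\eta$ and $\eta'$ agree within distance $m\ge R_1$ of $c$, then $|h_c(\eta)-h_c(\eta')|\le\lambda^{E_0+1}e^{-m}$.
\end{enumerate}
Put $h^*=\max_{q}h(q)=P(\lambda)+\lambda^{E_0}\sigma^*+O(\lambda^{E_0+1})$.

For a finite connected set $M$ of cells, let $\phi_M(\eta)$ be the sum of the terms that are not short and whose set of dependence meets exactly the cells of $M$. Such terms have order at least $\kappa\ell|M|$ for some $\kappa>0$. Hence $|\phi_M|\le\lambda^{|M|}$.

A cell is \emph{$q$-correct} if $\eta$ agrees with $q\in\cQ$ on this cell and on all adjacent cells. It is \emph{incorrect} if there is no such $q$. Let $\Lambda$ be a cube of cells. Consider the skeletons for which all cells outside $\Lambda$ or on its boundary are $q$-correct. Give such a skeleton the weight
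\begin{equation}\label{eq:weight}
(\lambda e^{h^*})^{|\xi_\eta|/n}\exp\Big(\sum_{c\in\eta\cap\Lambda}(h_c-h^*)+\sum_{M\text{ inside }\Lambda}\phi_M\Big),
\end{equation}
where $|\xi_\eta|$ is the total excess. Up to a constant factor, this is the total weight of the MISs with skeleton $\eta$, except that we have omitted the terms $\phi_M$ that reach the boundary.

\subsection{The Peierls condition}
Write
\[
e^{\phi_M}=e^{-\lambda^{|M|}}(1+\theta_M),\qquad\text{so that}\quad 0\le\theta_M\le3\lambda^{|M|},
\]
and expand the product of the factors $1+\theta_M$ in \eqref{eq:weight}. Call the sets $M$ selected in this expansion \emph{decorations}.

A \emph{contour} $Y$ is a connected component of the set of incorrect or decorated cells, together with a label in $\cQ$ on each component of its complement. The label records the code seen next to $Y$. It is well defined because the boundary of each such component is connected \cite[Ch.~7]{FV}. Let $\rho(Y)$ be the sum, over the configurations and decorations on $Y$, of the factors of \eqref{eq:weight} located in $Y$.

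By (H1), the weights factor. Up to a constant, a family of pairwise nonadjacent contours with matching labels has weight
\begin{equation}\label{eq:contour}
\prod_Y\rho(Y)\prod_{q\in\cQ}e^{-e_qN_q},\qquad e_q=\frac{\ell^d}{n}\,(h^*-h(q))\ge0.
\end{equation}
Here $N_q$ is the number of cells outside the contours that have label $q$. Note that $\min_qe_q=0$.

\begin{theorem}\label{thm:Peierls}
For small $\lambda$, every contour satisfies $\rho(Y)\le\lambda^{\kappa|Y|}$, where $|Y|$ is the number of its cells.
\end{theorem}
\begin{proof}
Extend a configuration on $Y$ by the labels to a skeleton $\eta$ on $\Z^d$. Let $B$ be the set of occupied sites $c$ such that $\eta$ agrees with no $q\in\cQ$ within distance $R_1$ of $c$. This set lies in $Y$. Since the codes in $\cQ$ have period $n$, the balls around nearby occupied sites outside $B$ determine the same $q$.

(1) \emph{The energy.} For $c\notin B$, (H3) gives $h_c-h^*\le C\lambda^{E_0+1}e^{-\dist(c,B)}$. These terms add up to at most $C\lambda^{E_0+1}|B|$. The sites within distance $R_1$ of a defect contribute at most $C\lambda|\xi_\eta|$. Let $U$ be the set of the remaining sites of $B$. The loss vanishes outside $B$, so Theorem~\ref{thm:dominant}(a) gives
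\[
\sum_{c\in U}(\sigma(c)-\sigma^*)\le-\frac12\sum_{c\in U}\Delta(c)+C|\xi_\eta|.
\]
By Theorem~\ref{thm:dominant}(b) and compactness, every site of $B$ is within a bounded distance of a defect or of a codeword with positive loss. A positive loss is at least $1/4$. Hence $|B|\le C\sum_U\Delta+C|\xi_\eta|$. Using (H2), we obtain
\begin{equation}\label{eq:gain}
\sum_{c\in\eta\cap Y}(h_c-h^*)\le C\lambda|\xi_\eta|-\kappa\lambda^{E_0}|B|.
\end{equation}

(2) \emph{Every incorrect cell has a cost.} Consider the cubes of sides $3\ell$ and $5\ell$ centered at an incorrect cell. We claim that the larger cube contains a defect or at least $\ell/20$ sites of $B$. If not, some cubical shell of thickness $10$ between the two cubes misses $B$. Then $\eta$ agrees with a single $q$ on this shell. The difference $\eta-q$, restricted to the inside of the shell, is annihilated by $\cross$. By \eqref{eq:inj} it vanishes, so the cell is correct.

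Since $\lambda^{E_0}\ell\ge1/\lambda$, the claim implies that
\begin{equation}\label{eq:half}
\lambda^{|\xi_\eta|/2n}\,e^{-\kappa\lambda^{E_0}|B|}\prod_{M\text{ a decoration}}\lambda^{|M|/2}\le\lambda^{\kappa'|Y|}
\end{equation}
for a constant $\kappa'>0$.

(3) \emph{The entropy.} By \eqref{eq:inj}, the labels and the function $\xi_\eta$ determine $\eta$. Each cluster of $\eta$ has some total excess $m>nK$. There are at most $\ell^dC^m$ such clusters, with their excess values, whose first site lies in a given cell. After \eqref{eq:gain} and \eqref{eq:half}, a factor $C^m\lambda^{m/2n}$ remains for each cluster, and a factor $3\lambda^{|M|/2}$ remains for each decoration. By the choice of $K$,
\[
\ell^d\sum_{m>nK}C^m\lambda^{m/2n}\le1
\]
for small $\lambda$. The sum of $3\lambda^{|M|/2}$ over the sets $M$ containing a given cell is also at most $1$. Therefore $\rho(Y)\le e^{2|Y|}\lambda^{\kappa'|Y|}$.
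\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We use the main theorem of Pirogov--Sinai theory in the following form.

\begin{theorem}[\cite{Za}; see also {\cite[Theorem~3.1]{BI}}]\label{thm:PS}
There is $\tau_0$, depending only on $d$ and $|\cQ|$, with the following property. Consider a translation-invariant contour model \eqref{eq:contour} with $\min_qe_q=0$ and $0\le\rho(Y)\le e^{-\tau|Y|}$, where $\tau\ge\tau_0$. Then there is a label $q$ such that, in every cube with boundary label $q$, each cell belongs to or is enclosed by a contour with probability at most $e^{-\tau/4}$.
\end{theorem}

Let $\nu^q_\Lambda$ be the law of the following MIS. Sample a skeleton according to \eqref{eq:weight}, and then add the infinite-volume gas of small excitations. Changing an MIS on a finite set changes its skeleton only within a bounded distance of that set. So, away from the boundary of $\Lambda$, the conditional distributions of $\nu^q_\Lambda$ differ from the Gibbs distributions only through the omitted terms $\phi_M$. This has two consequences. For a fixed finite set, the discrepancy tends to $0$ as $\Lambda$ exhausts $\Z^d$. For a cube $\Lambda'$ a few cells smaller than $\Lambda$, the discrepancy is at most a factor $\exp(O(|\partial\Lambda|))$. Here and below, the constant in $O(|\partial\Lambda|)$ may depend on $\lambda$.

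\smallskip
(a) Let $q$ be given by Theorems~\ref{thm:Peierls} and~\ref{thm:PS}. Any subsequential limit of $\nu^q_\Lambda$ is a Gibbs measure. Under $\nu_\Lambda^q$, each cell is $q$-correct with probability at least $1-\lambda^{\kappa/4}$. Given the skeleton, a small excitation meets $x+V$ with probability at most $C|V|\lambda$. So the limit satisfies the required estimate with $q$ in place of $\cL$. Translating it makes $q$ a linear code $\cL$. Averaging over translations by $\cL$ and passing to a further limit makes it $\cL$-invariant.

\smallskip
(b) Take a label $q$ with $e_q=0$, and let $\Lambda$ consist of $N$ cells. The empty family of contours has weight $1$. By Theorem~\ref{thm:Peierls}, the families with $k$ cells in all have total weight at most $2^N(C\lambda^\kappa)^k$. Hence, for small $\lambda$, more than $\epsilon N/4$ cells are incorrect with probability at most $e^{-N}$.

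Given the skeleton, the small excitations are dominated by independent ones, each present with probability at most $\lambda$. So more than $\sqrt\lambda\,\ell^dN$ of them meet $\Lambda$ with probability at most $e^{-N}$.

Call $x$ \emph{bad} if $\omega$ agrees on $x+V$ with no element of $\cQ$. Let $\mathcal E$ be the event that more than a fraction $\epsilon$ of the sites of $\Lambda''$ are bad, where $\Lambda''$ is a cube one cell smaller than $\Lambda'$. We have shown that $\nu^q_\Lambda(\mathcal E)\le2e^{-N}$ for large $\Lambda$.

Any two MISs can be joined across a layer of bounded thickness: empty the layer and complete the resulting independent set greedily. Therefore, changing the boundary condition outside $\Lambda'$ changes the Gibbs probability of $\mathcal E$ by at most a factor $\exp(O(|\partial\Lambda|))$. It follows that every Gibbs measure $\mu$ satisfies
\[
\mu(\mathcal E)\le\exp\big(-N+O(|\partial\Lambda|)\big)\longrightarrow0.
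\]
If $\mu$ is translation invariant, the expected fraction of bad sites equals the probability that the origin is bad. This probability is therefore at most $\epsilon$. \qed

\section{Concluding remarks}

Theorem~\ref{thm:main} leaves out the dimensions $d\equiv1\pmod3$. There the blocks $\{s,s,s\}$ can occur, and Lemma~\ref{lem:blocks} fails. Pairs of codewords may then already distinguish between perfect codes, and we do not know which codes they favor in general. We also made no attempt to estimate $d_0$, so small dimensions with composite $2d+1$ remain open.

The theorem does not say which linear codes are stable. This depends on $S(H^*)$ and, in case of ties, on later terms of the expansion. Finally, our methods are confined to small $\lambda$. They do not address the question, raised in \cite{WBK}, of uniqueness on $\Z^2$ at $\lambda=1$.

\appendix

\section{Proof of Lemma~\ref{lem:energy}}\label{app:energy}

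Suppose that a replacement $Y$ of $X$ has energy at most $8d$. We show that $|X|\le4$. The excess $\xi$ of $(A\setminus X)\cup Y$ has total at most $8dn\le17d^2$.

Call $c\in X$ and $y\in Y$ \emph{partners} if their crosses meet. Two such crosses meet in at most two sites, so every $c\in X$ has at least $d$ partners. Two elements of $X$, or two elements of $Y$, have at most six common partners. Indeed, if they are at distance $3$ or $4$, a common partner lies on a geodesic between them. If $y'=y+t+t'$, a common partner is the unique codeword in the cross of $y+t$ or of $y+t'$. By inclusion--exclusion, for large $d$:
\begin{equation}\label{eq:few}
\text{if }|B|\le600d,\text{ then at most }C\text{ elements have }d/10\text{ or more partners in }B.
\end{equation}

Let $B$ initially consist of the $c\in X$ whose cross has total excess at least $d/10$, and of the $y\in Y$ whose cross contains at least $d/10$ defects. A defect $x$ is covered by at most $2\xi(x)$ elements of $Y$, so $|B|\le510d$. As long as some element outside $B$ has at least $d/10$ partners in $B$, add it to $B$. By \eqref{eq:few}, this process stops after at most $C$ steps. Let $Z=(X\cup Y)\setminus B$.

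We claim that each $z\in Z$ has at least $d/2$ partners in $Z$, at distance $2$, whose crosses meet $z+\cross$ in pairwise disjoint sets. If $z\in Y$, every site of its cross that is not a defect lies in a cross of $X$, and these crosses are disjoint. This gives at least $0.95d$ partners. If $z\in X$, discard the fewer than $d/5$ partners that cover a defect in $z+\cross$. The other partners cover at least $1.6d$ leaves, and do so disjointly. This gives at least $0.8d$ partners. In both cases fewer than $d/10$ of them lie in $B$, and at most one is at distance $1$. The claim follows.

The displacements from $z$ to these partners have the form $t+t'$, and no symbol occurs in two of them. So at least $d/6$ of them use pairwise disjoint sets of coordinates. Let $\theta$ be a standard Gaussian linear functional. The probability that $z$ maximizes $\theta$ on $Z$ is then at most $2^{-d/6}$. Hence, if $Z\neq\emptyset$, at least $2^{d/6}$ points of $Z$ are maximizers of some generic functional.

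Let $z$ be such a maximizer, and let $t$ maximize the same functional on $\cross$. The site $z+t$ lies in the cross of no other point of $Z$. If $z\in X$, this site is covered by an element of $Y$, which must lie in $B$. If $z\in Y$, it lies in the cross of a codeword of $A$. Either this codeword is in $B$, or it is not in $X$ and $z+t$ is a defect. In all cases $z$ is within distance $2$ of $B$ or of a defect. There are only $O(d^4)$ such sites, so $Z=\emptyset$ for large $d$.

Now \eqref{eq:few} gives $|X|\le C$. Then $X$ has at most $C$ vacant leaves, and \eqref{eq:energy} gives $(2d-1)|X|\le8d+C$. Thus $|X|\le4$. \qed

\section{Proof of Lemma~\ref{lem:group}}\label{app:group}

For symbols $x,y$, let $x\oplus y$ be the symbol $u$ for which $\{x,y,-u\}$ is a block at $c$. It is the offset of the site $c+x+y$ from the codeword that covers it. The operation $\oplus$ is commutative. The maps $\tau_x:z\mapsto x\oplus z$ are permutations of $\cross$, any two of them differ at every point, and $\tau_0$ is the identity.

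Call $(x,y)$ \emph{proper} if its block is a triple. Suppose that $(x,y)$ and $(x\oplus y,z)$ are proper and that their triples form a closed pair. Then $(x\oplus y)\oplus z$ is the offset of $c+x+y+z$, which is symmetric in $x,y,z$.

\smallskip
\emph{Good pairs.} Measure distances between permutations by the normalized Hamming metric, and put $\delta=10^{-4}$. Call $(x,y)$ \emph{good} if both $\tau_x\tau_y$ and $\tau_y\tau_x$ are within $\delta$ of $\tau_{x\oplus y}$.

For a proper pair $(x,y)$, only $O(1)$ symbols $z$ produce an improper pair in one of the bracketings of $x,y,z$. Each open pair of triples arises from $O(1)$ choices of $(x,y,z)$. Hence at most $CF(c)/d\le C\sqrt d$ proper pairs fail to be good. The pairs $(x,0)$ are good. So are the pairs $(x,-x)$, because $\tau_{-x}\tau_x(z)=z$ whenever the block through $\{x,z\}$ is a symmetric triple. By Lemma~\ref{lem:blocks}, at most three of the remaining pairs have a given first entry, and at most three have a given value of $x\oplus y$.

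\smallskip
\emph{The group.} Below, \emph{almost all} means all but $O(\sqrt d)$. Fix $x$ and $y$. For almost all $p$ we can write $x=p\oplus p'$ with $(p,p')$ and $(p',y)$ good. Then
\begin{equation}\label{eq:rewrite}
\tau_x\tau_y\text{ is within }2\delta\text{ of }\tau_p\tau_q,\qquad\text{where }q=p'\oplus y.
\end{equation}
Use the same $p$ for two such products. It follows that their distance is either at most $4\delta$ or at least $1-4\delta$, so closeness is an equivalence relation on products of two factors.

Splitting the middle factor in the same way shows that $\tau_x\tau_y\tau_z$ is within $3\delta$ of a product of two factors. Splitting $y$ shows that $\tau_x\tau_y$ is within $6\delta$ of $\tau_y\tau_x$. Also, $\tau_x\tau_{-x}$ is within $\delta$ of the identity. Thus the equivalence classes form a finite abelian group $(\Gamma,\boxplus)$. Each group axiom is checked with a total error below $1/2$, which the dichotomy above rounds away.

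The map $x\mapsto\tau_x$ embeds $\cross$ in $\Gamma$ and respects zero and negation. For good pairs, $x\boxplus y=x\oplus y$. By \eqref{eq:rewrite},
\begin{equation}\label{eq:cover}
\text{for each }g\in\Gamma,\qquad g\boxminus x\in\cross\ \text{ for almost all }x\in\cross.
\end{equation}
We write $m\cdot x$ for multiples in $\Gamma$.

\smallskip
\emph{No symbol has order $2$ or $3$.} Order $2$ is impossible, since $x\ne-x$. Suppose that $x\ne0$ and $3\cdot x=0$. Put $p'=x\boxminus p$ and $p''=x\boxplus p$. For almost all $p$, the pairs $(x,p)$, $(x,p')$ and $(-x,p)$ are proper and good. So $H_c$ contains
\[
a=\{x,p,-p''\},\qquad a'=\{x,p',p''\},\qquad b=\{-x,p,p'\}.
\]
The pair $(a,a')$ has $i+j\ge2$, and at most $\sqrt d$ such pairs are open. Choose $p$ for which it is closed. As vectors, $a+a'=b+3x$. So $c+b$ and $c+b+3x$ are both codewords, contradicting Lemma~\ref{lem:blocks}.

\smallskip
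\emph{The group has order $n$.} Call $x\ne0$ \emph{regular} if every proper pair $(x,y)$ is good. Almost all symbols are regular. If $x$ is regular and $(x,y)$ is proper, then $x$, $y$ and $-(x\boxplus y)$ are distinct nonzero elements of $\cross$. By Lemma~\ref{lem:blocks}, exactly five symbols $y$ make $(x,y)$ improper.

If $g\in\Gamma\setminus\cross$, then by \eqref{eq:cover} the element $g\boxminus x$ is one of these five for almost all $x$. Hence $|\Gamma\setminus\cross|\le5$. So $\Gamma$ has $O(1)$ elements of order $2$ or $3$, and an equation $m\cdot p=g$ with $m\in\{1,2,3,4,6\}$ has $O(1)$ solutions.

Suppose that there is some $g\in\Gamma\setminus\cross$. For almost all $p\in\cross$, the element $x=-2\cdot p$ is a regular symbol, and
\[
0,\qquad -x,\qquad x,\qquad -2\cdot x,\qquad p,\qquad g\boxminus x
\]
are six distinct symbols. None of them forms a proper pair with $x$. This is a contradiction, so $\Gamma=\cross$.

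The homomorphism $\Z^d\to\Gamma$ that sends each $e_i$ to the corresponding symbol is therefore bijective on $\cross$. Its kernel is a linear perfect code. This code contains every triple of $H_c$ that has a good pair, which is all but $CF(c)/d$ of them. \qed

\end{document}
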